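# Gaussian tails and optimal transport inequalities for BPHZ models without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailleul, Hoshino and Takano proved a translation estimate for the BPHZ model when the noise has a spectral gap. They deduced Gaussian tails and transport inequalities when the noise satisfies Talagrand's inequality. We prove stronger conclusions under weaker hypotheses, which involve only finitely many cumulants and Wick powers of the noise. In particular, every bounded noise with finite range of dependence has a BPHZ model with Gaussian tails, uniformly under the central limit rescaling. Such a noise need not have a spectral gap. Our transport inequalities include the quadratic cost and have optimal exponents. The main new step is a polynomial extrapolation in the cumulants.

## 1. Setting and results

### 1.1 Models

We use the framework of [BHT, §§3–4] on $\mathbb R^{1+d}$ with parabolic scaling. The finite set of trees $\mathbf B$ comes from a subcritical rule. The noise symbol has degree $r_0<-\frac{d+2}2-s_0$, and every other tree has degree larger than $-\frac{d+2}2$ (no variance blow-up). Let $m$ be the largest number of noises in a tree. A tree with $j$ noises has perturbed degree $r_\varepsilon(\tau)=r(\tau)-j\varepsilon$. Put
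$$w_a(x)=(1+\|x\|_{\mathfrak s})^{-a},\qquad \mathcal L=\partial_1^2-(1-\Delta)^2,\qquad \mathcal Q_t=e^{t\mathcal L}.$$

A model $\mathsf M=(\Pi,\mathsf g)$ has finitely many families $\iota$ of coordinates $(P_\theta)_{\theta\in\Theta}$. They are indexed by the non-polynomial trees $\tau$ and the non-polynomial generators $\mu$ of the positive Hopf algebra. The last column below is used only in proofs.

| $P_\theta$ | $\theta$ | weight $\rho(\theta)$ | size $S(\theta)$ |
|---|---|---|---|
| $\mathcal Q_t(x,\Pi_x\tau)$ | $(x,t)$, $0<t\le1$ | $t^{-r_\varepsilon(\tau)/4}w_a(x)$ | $(1+\lvert x\rvert)/t$ |
| $\mathsf g_x(\mu)$ | $x$ | $w_a(x)$ | $1+\lvert x\rvert$ |
| $\mathsf g_{(x+y)x}(\mu)$ | $(x,y)$, $y\ne0$ | $w_a(x)w_a(y)\lVert y\rVert_{\mathfrak s}^{-r_\varepsilon(\mu)}$ | $(1+\lvert x\rvert)(\lvert y\rvert+\lvert y\rvert^{-1})$ |

Let $m_\iota\in\{1,\dots,m\}$ be the number of noises in the tree of the family $\iota$, and set $[P]_\iota=\sup_\theta\rho(\theta)|P_\theta|$. The homogeneous metric $\mathbf d$ of [BHT] satisfies
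$$\mathbf d(\mathsf M,\mathsf M')\asymp\max_\iota\,[P-P']_\iota^{1/m_\iota}.$$
Write $\|\mathsf M\|=\mathbf d(\mathsf M,0)$. Multiplying each family by $r^{m_\iota}$, with $r>0$, multiplies $\|\mathsf M\|$ by $r$.

### 1.2 Noises

Let $\Lambda=(-\mathcal L)^{1/4}$ and fix $b\ge0$. The Hilbert space $H_b$ has norm $\|w_b\Lambda^{-s_0}h\|_{L^2}$. By the weighted Littlewood–Paley theorem, it is the space $H^{-s_0,\mathcal Q}(w_b)$ of [BHT] with an equivalent norm. For a Schwartz function $f$ of $k$ space-time variables, set
$$|f|_b=\|(w_b^{-1}\Lambda^{s_0})^{\otimes k}f\|_{L^2}.$$
This is the Hilbert–Schmidt norm of $f$ as a $k$-linear form on $H_b$. It increases with $b$.

A *noise* is a centred stationary random tempered distribution $\xi$ such that $f\mapsto\langle\xi,f\rangle$ is continuous from $\mathcal S$ to $L^p(\mathbb P)$ for all $p<\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$ and $\kappa_k(\xi)$ for the cumulant tensors. Given mollifiers $\varrho_n$ as in [BHT], $\mathsf M^n$ denotes the BPHZ model of $\varrho_n*\xi$.

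A noise satisfies the spectral gap inequality $\mathrm{SG}(A)$ if
$$\operatorname{Var}F(\xi)\le A\,\mathbb E|DF(\xi)|_b^2$$
for all smooth cylindrical $F$. The constants add under independent sums. If $W$ is white noise, then $G=\Lambda^{s_0}W$ satisfies $\mathrm{SG}(1)$.

*Assumption A* of [BHT] is Talagrand's inequality $a_\circ\mathcal T_{c_H}(\mathbb Q,\mathbb P)\le\mathcal H(\mathbb Q|\mathbb P)$. Here $\mathcal T_c$ is the transport cost, $\mathcal H$ is relative entropy, and $c_H(\omega,\omega')=\|\omega-\omega'\|_H^2$ for a Hilbert space $H\hookrightarrow H_b$. It implies a spectral gap [BHT, Appendix A].

### 1.3 Previous results

Convergence of BPHZ models is known under cumulant bounds [CH] and under a spectral gap [LOTT, HS, BH]. For rescaled non-Gaussian noises with short-range dependence, [HSh, CS, SX, CH] bound each moment separately.

After the special cases in [GJ], the strongest general concentration results I know are [BHT, Theorem 15, Corollaries 3 and 6]. Under a spectral gap,
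$$\mathbf d(\mathsf M(\omega+h),\mathsf M(\omega))\le L(\omega)\max(\|h\|,\|h\|^{1/m}),\qquad L\in\textstyle\bigcap_{p<\infty}L^p.\tag{1}$$
Under Assumption A, $\|\mathsf M\|$ has Gaussian tails, and the law $\pi$ of $\mathsf M$ satisfies
$$\mathcal T_{\mathbf d^\alpha}(\pi',\pi)\le C_\alpha\big(\mathcal H^{\alpha/2m}+\mathcal H^{\alpha/2}\big),\qquad 1\le\alpha<2,\quad\mathcal H=\mathcal H(\pi'|\pi).\tag{2}$$

The later non-Gaussian estimates in [GT, CM] also assume a spectral gap. The quadratic inequality of [FKLLR] concerns Gaussian rough paths with a Cameron–Martin cost, rather than the model metric.

### 1.4 New results

The Wick (Appell) powers associated with $\xi$ are defined by the formal series
$$\sum_k\frac1{k!}\langle{:}\omega^{\otimes k}{:},f^{\otimes k}\rangle=\frac{e^{\langle\omega,f\rangle}}{\mathbb Ee^{\langle\xi,f\rangle}}.$$
We use two hypotheses.

**(K)** There are noises $\eta,\zeta$ satisfying $\mathrm{SG}(A)$ such that $\kappa_k(\xi)=\kappa_k(\eta)-\kappa_k(\zeta)$ for $2\le k\le m$.

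**(N)** There is a nondecreasing $\phi:[2,\infty)\to[1,\infty)$ such that
$$\|\langle{:}\xi^{\otimes k}{:},f\rangle\|_p\le\phi(p)^k|f|_b\qquad(1\le k\le m,\ p\ge2,\ f\in\mathcal S).$$

As in [BHT], $\varepsilon>0$ is small and $a$ is large, with thresholds depending only on the structure and on $b$. Constants may depend on these data and on the mollifiers.

**Theorem 1.** *Assume* (K) *and* (N). *There are a set $\Omega_0$ of full measure with $\Omega_0+H_b=\Omega_0$, a model-valued map $\mathsf M$ on $\Omega_0$, and a function $\mathbb L:\Omega_0\to[0,\infty)$ with the following properties.*

(a) *$\sup_{p\ge p_0}\|\mathbf d(\mathsf M^n,\mathsf M)\|_p/\phi(p)\to0$. The limit does not depend on the mollifiers.*

(b) *$\|\mathsf M\|\le C\mathbb L$, and $\|\mathbb L\|_p\le C\phi(p)$ for $p\ge p_0$.*

(c) *For all $\omega\in\Omega_0$ and $h\in H_b$,*
$$\mathbf d(\mathsf M(\omega+h),\mathsf M(\omega))\le C\big(\|h\|_{H_b}+\mathbb L(\omega)^{1-1/m}\|h\|_{H_b}^{1/m}\big).$$

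*The constants $C$ and $p_0$ depend on the noise only through $A$.*

Unlike (1), the linear term in (c) has a deterministic coefficient, and the moments of the random coefficient are quantified.

**Theorem 2.** *Hypotheses* (K) *and* (N) *hold in each of the following cases.*

(a) *$\xi$ has a spectral gap. Then $\phi(p)=Cp$, so $\|\mathsf M\|$ has exponential tails.*

(b) *$\xi$ satisfies Assumption A. Then $\phi(p)=C\sqrt p$.*

(c) *$\xi=\Lambda^{s_0}X^\delta$, where $X^\delta(x)=\delta^{-(d+2)/2}X(x_1/\delta^2,x'/\delta)$. Here $X$ is any centred stationary field whose restrictions to sets at sup-distance at least $1$ are independent, and for which*
$$\|X\|_{(q)}:=1+\big\|\,\|X\|_{L^2([0,1]^{1+d})}\big\|_q<\infty\quad\text{for all }q<\infty.$$
*Then $\phi(p)=C\sqrt p\,\|X\|_{(2mp)}$, and neither $A$ nor $\phi$ depends on $\delta>0$. In particular $\phi(p)=C\sqrt p$ if $X$ is bounded.*

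*Moreover, there is a $\{\pm1\}$-valued $X$ as in* (c) *such that no $X^\delta$ has a spectral gap in $H^{-s,\mathcal Q}(w_b)$, for any $s<1/2$ and $b\ge0$.*

The content of (c) is uniformity as $\delta\to0$, the regime in which renormalisation is needed. For $\Phi^4_3$, subcriticality requires $s<1/2$. The last example is therefore outside the scope of [BHT] for that equation, while our theorems apply with $s_0=0$.

**Theorem 3.** *Assume* (K) *and* (N) *with $\phi(p)=K\sqrt p$. Let $\pi$ be the law of $\mathsf M$.*

(a) *There are $c,C>0$, depending on the noise only through $A$ and $K$, such that $\mathbb Ee^{c\|\mathsf M\|^2}\le2$ and, for every probability measure $\pi'$,*
$$\mathcal T_{\mathbf d^\alpha}(\pi',\pi)\le C\big(\mathcal H^{1/2}+\mathcal H^{\alpha/2}\big),\qquad1\le\alpha\le2.\tag{3}$$

(b) *The exponent $1/2$ is optimal as $\mathcal H\to0$ whenever some coordinate with $m_\iota\ge2$ is not almost surely constant. For $\xi=G$, the exponent $\alpha/2$ is optimal as $\mathcal H\to\infty$, and no transport inequality holds for $\alpha>2$.*

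(c) *Under Assumption A, let $\mathsf L(h)$ be the unrenormalised lift of $h$, and put $\sigma=\sup_{\|h\|_H\le1}\|\mathsf L(h)\|$. Then*
$$\limsup_{r\to\infty}r^{-2}\log\mathbb P(\|\mathsf M\|>r)\le-a_\circ/\sigma^2.$$
*Equality holds for Gaussian noise with Cameron–Martin space $H$ and $a_\circ=1/2$.*

For $m\ge2$, (3) improves the small-entropy exponent in (2) and adds the endpoint $\alpha=2$. The passage from Gaussian tails to (3) is an application of [BV]. The main work is in Theorems 1 and 2(c).

## 2. Preliminaries

Below, $N$ denotes a large exponent and $\gamma$ a small positive exponent. They may change from line to line, but do not depend on $n$, $p$ or the noise.

Put $\varepsilon'=\varepsilon/2$ and $a'=a-1$, and let $\rho'$ be the corresponding weights. The coordinates depend on $\varepsilon$ only through the signs of finitely many affine functions of $\varepsilon$. For small $\varepsilon$ they are therefore the same at $\varepsilon$ and $\varepsilon'$.

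### 2.1 The external input

We use the following result, with $b$ replaced by $mb$.

**Theorem 0** ([BHT, Theorem 13], extending [BH]). *Let $\eta$ be a noise with a spectral gap in $H_{mb}$. Let $\mathsf M^{n,h}$ be its BPHZ model on the enlarged structure in which some noise edges are interpreted as $\varrho_n*h$. In the inhomogeneous model norm with parameters $(\varepsilon',a')$, put*
$$R_n=\sup_{\|h\|_{H_{mb}}\le1}\|\mathsf M^{n,h}\|_{\varepsilon',a'},\qquad R_{n,n'}=\sup_{\|h\|_{H_{mb}}\le1}\|\mathsf M^{n,h}:\mathsf M^{n',h}\|_{\varepsilon',a'}.$$
*For every $q<\infty$, $\sup_n\|R_n\|_q<\infty$, and $\|R_{n,n'}\|_q\to0$ as $n,n'\to\infty$.*

The inhomogeneous norm is, up to a constant, the maximum of $\sup_\theta\rho'|P_\theta|$ over all families, including the polynomial ones. By stationarity and Besov embedding, a noise with a spectral gap takes values in the sample space used in [BHT].

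Let $P^n_\theta(\omega)$ be a coordinate of $\mathsf M^n(\omega)$. Derivatives in $\omega$ are taken with the renormalisation constants fixed. By the Leibniz rule, $\langle h,DP^n_\theta\rangle$ is a sum of at most $m$ coordinates of $\mathsf M^{n,h}$ with the same weight [BHT, Proposition 16]. Hence
$$\rho'(\theta)\big(|P^n_\theta|+|DP^n_\theta|_{mb}\big)\le CR_n.\tag{4}$$
The same bound holds for $P^n-P^{n'}$, with $R_{n,n'}$ in place of $R_n$.

### 2.2 Polynomial structure

A *Schwartz polynomial* is a finite sum $\sum_k\langle\omega^{\otimes k},u_k\rangle$ with Schwartz kernels $u_k$.

**Lemma 4.** *Each $P^n_\theta$ is a Schwartz polynomial of degree at most $m_\iota$. Its kernels are continuous in $\theta$, and are polynomials of degree at most $N$ in the renormalisation constants $\chi_n$.*

*Suppose that the moments of order at most $m$ of a family of noises are polynomials of degree at most $m$ in a parameter $s$. Then their BPHZ constants are polynomials of degree at most $N$ in $s$.*

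*Proof.* A coordinate is built from at most $m_\iota$ copies of $\varrho_n*\omega$ by finitely many operations. These are products, multiplication by polynomials and renormalisation constants, point evaluations, and the convolutions $\partial^k\mathcal K$ and $\mathcal Q_t$, where $\mathcal K$ is the integration operator of [BHT]. Move all derivatives onto the mollifiers and the polynomial factors. The kernels of $\mathcal K$ and $\mathcal Q_t$ are integrable against every polynomial, so the resulting $u_k$ are Schwartz and continuous in $\theta$.

The constants are determined by $\mathbb E(\Pi\tau)(0)=0$ for the finitely many renormalised trees $\tau$. The recursive definition of the model gives
$$\Pi\tau=\chi_n(\tau)+\text{other terms}.$$
The other terms have degree at most $m$ in the noise. They depend polynomially on the constants of trees with fewer edges, or with the same edges and smaller polynomial decorations. Induction along this order proves the second assertion. ∎

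The same description applies to the coordinates of $\mathsf M^{n,h}$.

**Lemma 5.** *The quantity $\mathcal N(\eta)=\sup_n\|R_n\|_q$ is bounded over all noises satisfying $\mathrm{SG}(A)$.*

*Proof.* We use the Mazur–Orlicz uniform boundedness argument for polynomials. Suppose that $\eta_i$ are independent, satisfy $\mathrm{SG}(A)$, and have $\mathcal N(\eta_i)\to\infty$. The spectral gap gives $\|\langle\eta_i,f\rangle\|_p\le C_p|f|_b$ uniformly in $i$. Thus, for $c\in\ell^1$, the sum $\eta_c=\sum c_i\eta_i$ is a noise satisfying $\mathrm{SG}(A\sum c_i^2)$. By Theorem 0, $\mathcal N(\eta_c)<\infty$.

By Lemma 4, each coordinate of the enlarged model of $\eta_c$ is a continuous map $\ell^1\to L^q$. On each line it is a polynomial of degree at most $N$. The suprema defining $R_n$ can be restricted to countable sets, so $c\mapsto\mathcal N(\eta_c)$ is lower semicontinuous.

By Baire's theorem this function is bounded on some ball. Lagrange interpolation on lines through the centre of that ball bounds it on the unit ball of $\ell^1$. This contradicts $\mathcal N(\eta_i)\to\infty$. ∎

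### 2.3 Continuity in the parameter

Since $\varepsilon$ is small and $m_\iota\ge1$, the table in §1.1 gives
$$\rho\le CS^{-\gamma}\rho',\qquad\rho\le CS^N.\tag{5}$$
For $\ell\ge0$, cover $\{2^\ell\le S<2^{\ell+1}\}$ by at most $C2^{N\ell}$ closed dyadic cubes of side $c_04^{-\ell}$ that meet this set and lie in $\Theta$. Call these cubes *cells*. If $c_0$ is a small enough power of $2$, then $S$, $\rho$ and $\rho'$ vary by bounded factors on each cell. For the third kind of coordinate, this uses $\|y-y'\|_{\mathfrak s}\le C\sqrt{c_0}\,2^{-\ell}\le\frac12\|y\|_{\mathfrak s}$.

**Lemma 6.** *Suppose a smooth model on the enlarged structure has $(\varepsilon',a')$-norm at most $R$. If $\theta,\theta'$ lie in one cell, then*
$$|P_\theta-P_{\theta'}|\le C(1+R)^NS(\theta)^N|\theta-\theta'|^\gamma.$$

*Proof.* Write $B$ for any quantity of the form $C(1+R)^NS(\theta)^N$. Let $x,x'$ be corresponding base points of $\theta,\theta'$. All generators have positive degree. Hence, on the finitely many monomials that occur, $\mathsf g_{xx'}$ and $\mathsf g_{x'x}$ differ from the counit by at most $B|\theta-\theta'|^\gamma$. The same holds for $z=x+y$ and $z'=x'+y'$. The identities
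$$\mathsf g_{x'}=\mathsf g_{x'x}*\mathsf g_x,\qquad\mathsf g_{z'x'}=\mathsf g_{z'z}*\mathsf g_{zx}*\mathsf g_{xx'}$$
prove the claim for the $\mathsf g$-coordinates.

For the others, put $U_t(z,x)=\mathcal Q_t(z,\Pi_x\tau)$. The identity $\Pi_x=(\Pi_z\otimes\mathsf g_{zx})\Delta$, with $\Delta$ the coaction, gives
$$|U_{t/2}(z,x)|\le B(1+|z|)^N,\qquad|U_{t'}(x',x')-U_{t'}(x',x)|\le B|x-x'|^\gamma.$$
On the cell we have $t'\ge3t/4$ and $U_{t'}(\cdot,x)=\mathcal Q_{t'-t/2}U_{t/2}(\cdot,x)$. The first derivatives of the kernel of $\mathcal Q_s$, in space-time and in $s$, have polynomially weighted $L^1$ norms $O(s^{-1})$. So $|U_{t'}(x',x)-U_t(x,x)|\le B|\theta-\theta'|$. Add the last two bounds. ∎

**Lemma 7.** *Fix $N,\gamma$. There are $p_0,C$ with the following property. Let $Z$ be a continuous Hilbert-valued process on $\Theta$, let $p\ge p_0$, and let $0<u\le v$. Suppose that on each cell*
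$$\rho'(\theta)\|Z_\theta\|_p\le u,\qquad\|Z_\theta-Z_{\theta'}\|_p\le vS(\theta)^N|\theta-\theta'|^\gamma.$$
*Then $\big\|\sup_\theta\rho(\theta)|Z_\theta|\big\|_p\le C\sqrt{uv}$.*

*Proof.* Work in a cell of level $\ell$. By (5), $\rho(\theta)\|Z_\theta-Z_{\theta'}\|_p$ is bounded by both $Cu2^{-\gamma\ell}$ and $Cv2^{2N\ell}|\theta-\theta'|^\gamma$. Take their geometric mean with a small weight $\beta\le1/2$ on the second. This gives
$$\rho(\theta)\|Z_\theta-Z_{\theta'}\|_p\le C\sqrt{uv}\,2^{-\gamma\ell/2}|\theta-\theta'|^{\beta\gamma}.$$
Dyadic chaining bounds the $L^p$ norm of the supremum of $\rho|Z|$ over the cell by
$$C\sqrt{uv}\,2^{-\gamma\ell/2}\sum_{i\ge0}2^{i(\dim\Theta/p-\beta\gamma)}.$$
Taking the maximum over the cells of level $\ell$ costs a factor $C2^{N\ell/p}$. For large $p_0$, the sums over $i$ and $\ell$ converge uniformly in $p\ge p_0$. ∎

## 3. Extrapolation in the cumulants

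The definition of Wick powers gives, for every Schwartz polynomial $F$,
$$D^jF(\omega)=\sum_{k\ge0}\frac1{k!}\big\langle{:}\omega^{\otimes k}{:},\ \mathbb ED^{j+k}F(\xi)\big\rangle,\tag{6}$$
where the pairing is in $k$ variables. To check this, take $F=e^{\langle\omega,f\rangle}$ as a formal series, and then use polarisation and density.

We therefore study the deterministic kernels
$$f^n_{\theta,k}=\mathbb ED^kP^n_\theta(\xi),\qquad0\le k\le m_\iota.$$

**Lemma 8.** *Let $\eta=\eta'+G$ be an independent sum of noises. For a Schwartz polynomial $F$ and $1\le k\le m$,*
$$|\mathbb ED^kF(\eta)|_b^2\le(k-1)!\,\mathbb E|DF(\eta)|_{mb}^2.$$

*Proof.* The function $u=(\Lambda^{s_0})^{\otimes k}\mathbb ED^kF(\eta)$ is symmetric. The arithmetic-geometric mean inequality gives $\prod_iw_b(z_i)^{-2}\le\frac1k\sum_iw_{mb}(z_i)^{-2}$. Hence the left side is at most
$$\int w_{mb}(z)^{-2}\|u(z,\cdot)\|_{L^2}^2\,dz.$$
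Put $Y_z=(\Lambda^{s_0}DF(\eta))(z)$ and recall that $G=\Lambda^{s_0}W$. By Gaussian integration by parts (Stroock's formula), the $(k-1)$-th Wiener chaos kernel of $\mathbb E[Y_z|W]$ is $u(z,\cdot)/(k-1)!$. Orthogonality of the chaoses gives $\|u(z,\cdot)\|_{L^2}^2\le(k-1)!\,\mathbb EY_z^2$. Integrate in $z$. ∎

**Proposition 9.** *Assume* (K). *There is a sequence $e_n\to0$ such that*
$$\rho'(\theta)|f^n_{\theta,k}|_b\le C,\qquad\rho'(\theta)|f^n_{\theta,k}-f^{n'}_{\theta,k}|_b\le e_{n\wedge n'},\tag{7}$$
*and, for $\theta,\theta'$ in one cell,*
$$|f^n_{\theta,k}-f^n_{\theta',k}|_b\le CS(\theta)^N|\theta-\theta'|^\gamma.\tag{8}$$
*The constant $C$ depends on the noise only through $A$.*

*Proof.* Using independent copies of $\zeta$ and $G$, define
$$\eta_i=\eta+G+\sum_{l=1}^i(\zeta_l+G_l),\qquad i=0,1,2,\dots$$
This noise satisfies $\mathrm{SG}((i+1)(A+1))$, and so also has a spectral gap in $H_{mb}$. Let $f^n_{\theta,k}(i)$ be the kernels of its own BPHZ model.

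These kernels satisfy (7) and (8). Indeed, apply Lemma 8 (or Jensen's inequality if $k=0$) to $P^n_\theta$, to $P^n_\theta-P^{n'}_\theta$ and to $P^n_\theta-P^n_{\theta'}$. Bound the right sides by (4) in the first two cases, and by Lemma 6 applied to $\mathsf M^{n,h}$ in the third. Theorem 0 and Lemma 5 control the resulting moments of $R_n$ and $R_{n,n'}$.

Now consider the affine family of tensors
$$c_k(s)=\kappa_k(\eta+G)+s\,\kappa_k(\zeta+G),\qquad2\le k\le m.$$
At $s=i\ge0$ these are the cumulants of $\eta_i$. By (K), at $s=-1$ they are the cumulants of $\xi$.

The associated moments of order at most $m$ are polynomials in $s$ of degree at most $m$. By Lemma 4, there is an $\mathcal S$-valued polynomial in $s$, of degree at most $N$, that equals $f^n_{\theta,k}(i)$ at $s=i$ and $f^n_{\theta,k}$ at $s=-1$. Its $(N+1)$-th finite difference vanishes, so
$$f^n_{\theta,k}=\sum_{i=0}^N(-1)^i\binom{N+1}{i+1}f^n_{\theta,k}(i).$$
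The coefficients do not depend on $n$ or $\theta$. The bounds therefore pass to $\xi$. ∎

## 4. Proof of Theorem 1

By Minkowski's inequality for $p\ge2$, hypothesis (N) extends to partial pairings. If $f$ has $j+k$ variables, then
$$\big\|\,|\langle{:}\xi^{\otimes k}{:},f\rangle|_b\big\|_p\le\phi(p)^k|f|_b.$$
For $0\le j\le m_\iota$, define
$$J^n_{\iota,j}=\sup_\theta\rho\,|D^jP^n_\theta|_b,\qquad J^{n,n'}_{\iota,j}=\sup_\theta\rho\,|D^jP^n_\theta-D^jP^{n'}_\theta|_b.$$
Only $k\le m_\iota-j$ contributes to (6). Proposition 9 and Lemma 7 thus give, for $p\ge p_0$,
$$\|J^n_{\iota,j}\|_p\le C\phi(p)^{m_\iota-j},\qquad\|J^{n,n'}_{\iota,j}\|_p\le Ce_{n\wedge n'}^{1/2}\,\phi(p)^{m_\iota-j}.\tag{9}$$

Choose a subsequence $(n_l)$ with $\sum_le_{n_l}^{1/2}<\infty$. Let $\Omega_0\subset\mathcal S'$ be the set on which, for all $\iota$ and $j$,
$$J^{n_1}_{\iota,j}+\sum_lJ^{n_l,n_{l+1}}_{\iota,j}<\infty.$$
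It has full measure by (9). It is invariant under $H_b$ by Taylor's formula
$$D^jP^n_\theta(\omega+h)=\sum_k\frac1{k!}\langle h^{\otimes k},D^{j+k}P^n_\theta(\omega)\rangle.\tag{10}$$

On $\Omega_0$, the models $\mathsf M^{n_l}$ converge to a model $\mathsf M$. The derivatives converge too. Denote their limits by $D^jP_\theta$ and the corresponding suprema by $J_{\iota,j}$. Formula (10) passes to the limit.

By (9) and Fatou's lemma, $\|\mathbf d(\mathsf M^n,\mathsf M)\|_p\le Ce_n^{1/(2m)}\phi(p)$ for large $n$. Interlacing two sequences of mollifiers shows that their limits agree almost surely. This proves (a).

Set
$$\mathbb L=\max_\iota\max_{0\le j<m_\iota}J_{\iota,j}^{1/(m_\iota-j)}.$$
The terms with $j=0$ give $\|\mathsf M\|\le C\mathbb L$, and (9) gives $\|\mathbb L\|_p\le C\phi(p)$. This proves (b).

The top derivative $D^{m_\iota}P_\theta$ does not depend on $\omega$, so $J_{\iota,m_\iota}\le C$. By (10),
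$$[P(\omega+h)-P(\omega)]_\iota^{1/m_\iota}\le C\sum_{j=1}^{m_\iota}\mathbb L(\omega)^{1-j/m_\iota}\|h\|_{H_b}^{j/m_\iota}.$$
Each exponent $j/m_\iota$ lies in $[1/m,1]$. The expression $\mathbb L^{1-t}\|h\|^t$ is largest at an endpoint of this interval. This proves (c). ∎

## 5. Proof of Theorem 2

### 5.1 Cases (a) and (b)

Hypothesis (K) holds with $\eta=\xi$ and $\zeta=0$.

For (N), by density we may take $f$ to be a symmetric finite sum of tensor products with $|f|_b=1$. Then $\langle{:}\xi^{\otimes k}{:},f\rangle=F(Y)$, where $F$ is a polynomial, $Y=(\langle\xi,\varphi_i\rangle)_i$, and the finitely many $\varphi_i$ are orthonormal for $|\cdot|_b$.

We have $\mathbb E\nabla^jF(Y)=0$ for $j<k$, and $|\nabla^kF|=k!$. Applying the spectral gap repeatedly gives $\mathbb E|\nabla^jF(Y)|^2\le C$ for all $0\le j\le k$. So, for large $C'$, the set $E=\{y:\max_j|\nabla^jF(y)|\le C'\}$ has probability at least $1/2$. Taylor's formula gives
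$$|F(y)|\le C(1+\operatorname{dist}(y,E))^k.$$
A spectral gap gives $\mathbb P(\operatorname{dist}(Y,E)>r)\le Ce^{-cr}$ (Gromov–Milman). Talagrand's inequality gives the bound $Ce^{-cr^2}$ (Marton). Both have dimension-free constants [L, Chapters 3 and 6]. Hence $\|F(Y)\|_p\le(Cp)^k$ in case (a), and $\|F(Y)\|_p\le(C\sqrt p)^k$ in case (b).

### 5.2 Case (c): hypothesis (K)

The map $X\mapsto\Lambda^{s_0}X^\delta$ is unitary from $L^2$ to $H_0$ and preserves stationarity. Also $|\cdot|_0\le|\cdot|_b$. It therefore suffices to prove (K) and (N) for $X$ with plain $L^2$ norms. Uniformity in $\delta$ then follows.

For $z\in\mathbb Z^{1+d}$, let $I_z=z+[0,1]^{1+d}$. Split any finite family of lattice points into *clusters*, the components of the relation $|z-z'|_\infty\le1$. The restrictions of $X$ to the cubes of different clusters are independent. Let $I'=[-m,m]^{1+d}$, let $\mathbb B$ be the unit ball of $L^2(I')$, and let $T_x$ denote translation.

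**Step 1: a signed Lévy measure.** We construct a finite signed measure $\nu$ on $\mathbb B$ such that
$$\kappa_k(X)=\int_{\mathbb B}\int_{\mathbb R^{1+d}}(T_xh)^{\otimes k}\,dx\,\nu(dh),\qquad2\le k\le m.\tag{11}$$

Let $\kappa_k^0$ be $\kappa_k(X)$ with its first variable restricted to $I_0$. By stationarity, $\kappa_k(X)=\int T_x^{\otimes k}\kappa^0_k\,dx$. Cumulants vanish across independent clusters, so $\kappa_k^0$ is supported in $(I')^k$.

By the moment-cumulant formula, $\kappa_k^0$ is a finite linear combination of terms $\mathbb E[h_1\otimes\dots\otimes h_k]$. Each $h_i$ is the restriction to $I_0$ or $I'$ of one of several independent copies of $X$. Since $\kappa_k(X)$ is symmetric, we may symmetrise these terms. Now use
$$\operatorname{Sym}(h_1\otimes\dots\otimes h_k)=\frac1{2^kk!}\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\Big(\sum_i\epsilon_ih_i\Big)^{\otimes k}$$
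and $h^{\otimes k}=\|h\|_2^k(h/\|h\|_2)^{\otimes k}$ for $h\ne0$. This yields a signed measure $\nu_k$ satisfying (11) for this single $k$. It is finite because $\|X\|_{(k)}<\infty$.

By inverting a Vandermonde matrix, choose finitely supported signed measures $\lambda_k$ on $(0,1]$ with $\int s^l\lambda_k(ds)=\mathbf 1_{k=l}$ for $2\le l\le m$. Let $\nu$ be the image of $\sum_k\lambda_k\otimes\nu_k$ under $(s,h)\mapsto sh$. Then (11) holds for all $k$.

**Step 2: two noises with a spectral gap.** Write $\nu=\nu_+-\nu_-$. Let $Y_\pm$ be the centred sum of the functions $T_xh$ over a Poisson process of intensity $dx\,\nu_\pm(dh)$. Its cumulants are given by (11) with $\nu_\pm$ in place of $\nu$. With an independent white noise $W$, put
$$\eta=Y_++W,\qquad\zeta=Y_-+W.$$
Then $\kappa_k(X)=\kappa_k(\eta)-\kappa_k(\zeta)$. It remains to prove the spectral gap. That Gaussian convolution can create a spectral gap is a familiar idea; see [BGMZ] for compactly supported measures.

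Take finitely many $L^2$-orthonormal functions $\varphi_i$. Let $Y$, $g$ and $v=v(x,h)$ be the coordinate vectors of $Y_\pm$, $W$ and $T_xh$. Then $g$ is standard Gaussian and $|v|\le1$. Young's inequality gives, for every vector $q$,
$$\iint(v\cdot q)^2\,dx\,\nu_\pm(dh)\le B|q|^2,\qquad B=|I'|\,|\nu|(\mathbb B).$$

For $F\in C_b^1$, set $u(y)=\mathbb EF(y+g)$. The Gaussian shift formula gives
$$u(y+v)-u(y)=\int_0^1\mathbb E\big[v\cdot\nabla F(y+g)\,e^{s\,v\cdot g-s^2|v|^2/2}\big]\,ds.$$
By Cauchy–Schwarz, its square is at most $e\,\mathbb E(v\cdot\nabla F(y+g))^2$. The Poincaré inequality for Poisson processes [LP, Theorem 18.7] now gives
$$\operatorname{Var}u(Y)\le\mathbb E\iint\big(u(Y+v)-u(Y)\big)^2dx\,\nu_\pm(dh)\le eB\,\mathbb E|\nabla F(Y+g)|^2.$$
Add the Gaussian Poincaré inequality conditionally on $Y$. We obtain
$$\operatorname{Var}F(Y+g)\le(1+eB)\,\mathbb E|\nabla F(Y+g)|^2.$$
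Truncation extends this to $F$ of polynomial growth. So (K) holds with $A=1+eB$.

### 5.3 Case (c): hypothesis (N)

Let $f$ be compactly supported and let $p$ be even. For a tuple $\mathbf z=(z_1,\dots,z_k)$ of lattice points, let $f_{\mathbf z}$ be the restriction of $f$ to $I_{z_1}\times\dots\times I_{z_k}$. Put
$$a_{\mathbf z}=\|f_{\mathbf z}\|_{L^2},\qquad Y_{\mathbf z}=\langle{:}X^{\otimes k}{:},f_{\mathbf z}\rangle.$$
A Wick power is a finite combination of tensor products of $X$ and its moments. Hence $\|Y_{\mathbf z}\|_p\le B_pa_{\mathbf z}$, where $B_p=C\|X\|_{(kp)}^k$.

Call $(\mathbf z^1,\dots,\mathbf z^p)$ *linked* if every $z^j_i$ is within sup-distance $k$ of some $z^{j'}_{i'}$ with $j'\ne j$. Suppose this fails at $z_i^j$. Its cluster in $\mathbf z^j$ has diameter at most $k-1$, so it is at distance at least $2$ from all remaining points of all tuples. Wick products factorise over independent groups, and each factor is centred. Thus $\mathbb E\prod_jY_{\mathbf z^j}=0$. By Hölder's inequality,
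$$\mathbb E\Big(\sum_{\mathbf z}Y_{\mathbf z}\Big)^p\le B_p^{\,p}\sum_{\text{linked}}\prod_{j=1}^pa_{\mathbf z^j}.\tag{12}$$

We compare this sum with a moment of a polynomial in independent variables. Let $V_y$, $y\in\mathbb Z^{1+d}$, be independent, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Then $\mathbb EV_y=0$ and $\mathbb EV_y^l\ge1$ for $l\ge2$.

For a set $E$ of lattice points, write $\mathbf z\sim E$ if $1\le|E|\le k$ and the Hausdorff sup-distance between $E$ and $\{z_1,\dots,z_k\}$ is at most $k$. Put
$$V_E=\prod_{y\in E}V_y,\qquad b_E=\sum_{\mathbf z\sim E}a_{\mathbf z}.$$
Each $\mathbf z$ is related to boundedly many $E$, and conversely. So $\sum_Eb_E^2\le C\|f\|_{L^2}^2$.

Given a linked family, join $(j,i)$ to $(j',i')$ when $j\ne j'$ and $|z_i^j-z_{i'}^{j'}|_\infty\le k$. This graph has no isolated vertex. A minimal edge cover partitions its vertices into stars, each with at least one edge. Let $E_j$ be the set of positions of the centres of those stars that contain some $(j,i)$.

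Then $\mathbf z^j\sim E_j$, and every point of $\bigcup_jE_j$ belongs to at least two of the $E_j$. Therefore $\mathbb E\prod_jV_{E_j}\ge1$. All mixed moments of the $V_y$ are nonnegative, so
$$\sum_{\text{linked}}\prod_ja_{\mathbf z^j}\le\mathbb E\Big(\sum_Eb_EV_E\Big)^p.\tag{13}$$

We can write $V_y=\mathbb E[2\epsilon_y|V_y]$ with independent pairs $(V_y,\epsilon_y)$ and uniform signs $\epsilon_y$. Bonami's inequality states that $\|F\|_p\le(p-1)^{k/2}\|F\|_2$ for a polynomial $F$ of degree at most $k$ in uniform signs [O, Theorem 9.21]. Together with Jensen's inequality, it gives
$$\Big\|\sum_Eb_EV_E\Big\|_p\le2^kp^{k/2}\Big(\sum_Eb_E^2\Big)^{1/2}.$$
With (12) and (13), this yields
$$\|\langle{:}X^{\otimes k}{:},f\rangle\|_p\le\big(C\sqrt p\,\|X\|_{(kp)}\big)^k\|f\|_{L^2}.$$
Density, and rounding $p$ up to an even integer, prove (N).

### 5.4 A field without a spectral gap

Let $X=\operatorname{sign}(\psi*W)$, where $\psi\in C_c^\infty$ is nonzero and its support has diameter less than $1$. This field satisfies the assumptions of (c). The Gaussian arccosine formula gives $\mathbb E|X(x)-X(0)|\le C|x|$.

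Fix $\varphi\in C_c^\infty$ with $\operatorname{Var}\langle X,\varphi\rangle>0$. Let $j_n$ be an even, nonnegative, compactly supported mollifier at isotropic scale $1/n$. With $\vartheta(u)=(3u-u^3)/2$, put
$$F_n(\omega)=\int\varphi\,\vartheta(j_n*\omega)\,dx.$$
This is a Schwartz polynomial, so any spectral gap inequality extends to it by density. Since $\vartheta(\pm1)=\pm1$, we have $F_n(X)\to\langle X,\varphi\rangle$ in $L^2$.

On the other hand,
$$DF_n(X)=\tfrac32\,j_n*\big(\varphi\,(1-(j_n*X)^2)\big),\qquad\mathbb E\big(1-(j_n*X)(0)^2\big)^2\le C/n.$$
These derivatives are supported in a fixed compact set, where weighted and unweighted Sobolev norms are equivalent. The operator $\Lambda^s(j_n*\cdot)$ has norm at most $Cn^{\max(s,0)}$ on $L^2$. Thus, for $s<1/2$,
$$\mathbb E\|w_b^{-1}\Lambda^sDF_n(X)\|_{L^2}^2\le Cn^{2\max(s,0)-1}\to0.$$
This rules out a spectral gap. The same argument applies to $\delta^{(d+2)/2}X^\delta$ for each $\delta$. ∎

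## 6. Proof of Theorem 3

**(a)** Theorem 1 gives $\big\|\|\mathsf M\|\big\|_p\le C\sqrt p$, and hence $\mathbb Ee^{c\|\mathsf M\|^2}\le2$ for small $c$.

Bolley and Villani [BV, Theorem 2.1] proved that, for measurable $u\ge0$,
$$\int u\,d|\pi'-\pi|\le\sqrt2\Big(1+\log\int e^{u^2}d\pi\Big)^{1/2}\mathcal H^{1/2},$$
$$\int u\,d|\pi'-\pi|\le\Big(\tfrac32+\log\int e^{2u}d\pi\Big)\big(\mathcal H^{1/2}+\tfrac12\mathcal H\big).$$
Apply the first inequality to $\sqrt c\,\|\mathsf M\|$ and the second to $c\|\mathsf M\|^2/2$. Use a coupling that leaves $\pi\wedge\pi'$ in place, and interpolate by Hölder's inequality. This gives
$$\mathcal T_{\mathbf d^\alpha}(\pi',\pi)\le2\int\|\mathsf M\|^\alpha d|\pi'-\pi|\le C\mathcal H^{(2-\alpha)/2}(\mathcal H^{1/2}+\mathcal H)^{\alpha-1},$$
which implies (3).

**(b)** Let $P_\theta$ be a nonconstant coordinate with $m_\iota\ge2$. Put $u=\arctan P_\theta-\mathbb E\arctan P_\theta$. For $\alpha\le2$,
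$$|u(\mathsf M)-u(\mathsf M')|\le C\min(1,\mathbf d^{m_\iota})\le C\mathbf d^\alpha.$$
For small $s>0$, let $\pi'=(1+su)\pi$. Then $\mathcal H\le s^2\mathbb Eu^2$ and $\mathcal T_{\mathbf d^\alpha}\ge C^{-1}s\,\mathbb Eu^2$. So $\mathcal T_{\mathbf d^\alpha}\ge c\mathcal H^{1/2}$ along a family with $\mathcal H\to0$. In particular, the inequality $\mathcal T_{\mathbf d^2}\le C\mathcal H$ is false.

For $\xi=G$, the coordinate $Y=\mathcal Q_1(0,\xi)$ is a nondegenerate Gaussian variable and is Lipschitz for $\mathbf d$. The measure $\pi'\propto e^{sY}\pi$ has $\mathcal H=cs^2$ and $\mathcal T_{\mathbf d^\alpha}\ge c's^\alpha$. So the exponent $\alpha/2$ is optimal.

If $\alpha>2$, reweight $\pi$ by a function of $Y$ so that $Y$ has a bounded density, finite variance and infinite $\alpha$-th moment. Then $\mathcal H<\infty$ and $\mathcal T_{\mathbf d^\alpha}=\infty$.

**(c)** We follow Borell's argument for Gaussian chaos; compare [FO]. Every counterterm removes at least one noise. The top-order terms in (10) are therefore the coordinates of $\mathsf L(h)$, the limit of the unrenormalised lifts of $\varrho_n*h$. In particular $\sigma<\infty$. Estimating the terms with $k<m_\iota$ as in §4 gives
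$$\mathbf d(\mathsf M(\omega+h),\mathsf L(h))\le C\big(\mathbb L(\omega)+\mathbb L(\omega)^{1/m}\|h\|_H^{1-1/m}\big).\tag{14}$$

Choose a compact set $E\subset\Omega_0$ with $\mathbb P(E)\ge1/2$ on which $\mathbb L$ is bounded. Let $B_H$ be the unit ball of $H$. By (14), $\|\mathsf M\|\le\sigma r+o(r)$ on $E+rB_H$. Following Marton, apply Assumption A to $\mathbb P$ conditioned on $E$ and on the complement of $E+rB_H$. The triangle inequality gives, for large $r$,
$$1-\mathbb P(E+rB_H)\le\exp\big(-(\sqrt{a_\circ}\,r-\sqrt{\log2})^2\big).$$
This proves the upper bound.

In the Gaussian case, fix $h$ with $\|h\|_H=1$. The Cameron–Martin formula and Jensen's inequality give $\mathbb P(E+rh)\ge e^{-r^2/2-O(r)}$. On this set, (14) gives $\|\mathsf M\|\ge r\|\mathsf L(h)\|-o(r)$. Optimising over $h$ gives the matching lower bound. ∎

**Remark.** Hypothesis (K) is used only in Proposition 9. I do not prove that it is necessary, and (N) alone may suffice.
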